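\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Hf}{H^1_{\mathrm{f}}}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title{Tamagawa numbers and Tate--Shafarevich groups of symmetric powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Tamagawa number divisible by $p$ is known to weaken the upper bound which an Euler system gives for a Selmer group. We show that such Tamagawa numbers can also produce elements of Tate--Shafarevich groups. For every odd prime $p\equiv\pm2\pmod 5$ we write down infinitely many elliptic curves over $\QQ$, with surjective mod $p$ representation, whose $(p-2)$-nd symmetric power has $(\ZZ/p\ZZ)^2$ in its Bloch--Kato Tate--Shafarevich group at the central point. The elements come from Siegel units, and the result is unconditional.
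\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime, let $E$ be an elliptic curve over $\QQ$ and let $k<p$ be an odd positive integer. The lattice
$$T_k(E)=\Sym^kT_p(E)\Big(\frac{1-k}{2}\Big)$$
is self-dual and corresponds to the central point of $L(\Sym^kE,s)$. Bloch and Kato \cite{BK} attach to it a finite $p$-group $\Sha(T_k(E))$, the quotient of its Selmer group by the maximal divisible subgroup. For $k=1$ this is the $p$-primary Tate--Shafarevich group of $E$, if the latter is finite.

Euler systems bound such groups from above. B\"uy\"ukboduk \cite{Bu} showed that Kato's Kolyvagin system is divisible by the $p$-part of each Tamagawa number of $E$, and asked whether it is divisible by their product. This circle of questions is now largely settled; see \cite{BCGS,CS,Rig}. The full Birch and Swinnerton-Dyer formula in analytic rank at most one has also been announced \cite{OAI}.

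These results express the order of the Tate--Shafarevich group through an $L$-value. They do not say whether a given prime ever divides it. For elliptic curves over $\QQ$ the $p$-torsion is known to be unbounded when $p=2,3,5,7,13$ \cite{Bo,Ca,Fi,Ma}, but it is an open question whether infinitely many primes occur at all (see the introduction of \cite{FF}). Every prime does occur if one enlarges the base field \cite{ClSh}, or allows abelian varieties with a $p$-isogeny \cite{FS}. For symmetric powers at the central point there are the computations of \cite{BST,DW}, and for modular forms of higher weight the conditional constructions of \cite{DSW}. We know of no earlier proof that $\Sha(T_k(E))$ can be nonzero for infinitely many $p$, even with $E$ and $k$ both allowed to vary.

We give such a proof here. The source of the elements is the same divisibility of Tamagawa numbers that causes the defect in \cite{Bu}. Consider the universal curve with a point of order five,
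$$E_t:\quad y^2+(1-t)xy-ty=x^3-tx^2,$$
and let $E_t^*$ be its quadratic twist by $(-1)^{(p-1)/2}p$.

\begin{thma}
Let $p\equiv\pm2\pmod 5$ be an odd prime. Let $u,v$ be coprime positive integers such that
\begin{equation}\label{uv}
5p^{3p}\mid u,\qquad v^{p-1}\not\equiv1\pmod{p^2},
\end{equation}
and put $t=(u/v)^p$. Then $\Sha(T_{p-2}(E_t^*))$ contains $(\ZZ/p\ZZ)^2$.
\end{thma}

See Theorem~\ref{main} for the elements themselves. Nothing is assumed about $L$-values or about the rank of the Selmer group. Nor does reducibility of the residual representation play any part:

\begin{thmb}
For each odd prime $p\equiv\pm2\pmod5$ there are infinitely many elliptic curves $E$ over $\QQ$, with distinct $j$-invariants, such that $G_\QQ\to\mathrm{Aut}(E[p])$ is surjective and $\Sha(T_{p-2}(E))\supset(\ZZ/p\ZZ)^2$.
\end{thmb}

For the remaining primes $p\ne5$ we obtain elements of the Selmer group only.

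\begin{thmc}
Let $p\neq5$ be any odd prime and let $u,v,t$ be as in Theorem A. Put $T=T_{p-2}(E_t^*)$. Then $\dim_{\FF_p}\Hf(\QQ,T/pT)\geq2$.
\end{thmc}

These theorems fall short of the question for elliptic curves themselves: the exponent $p-2$ grows with $p$, and equals one only for $p=3$. We explain this limitation in \S\ref{concluding}.

The proof has three steps. Siegel units give cohomology classes in the non-critical twist $\Sym^kT_p(E_t)(1)$, and when $k=p-2$ this twist is congruent modulo $p$ to $T_k(E_t^*)$. The classes are ramified at the primes dividing $uv$, but the Tamagawa numbers of $E_t$ there are multiples of $p$, and the ramification disappears modulo $p$. Finally, if one of the resulting Selmer classes were divisible, it would lift modulo $p^2$ to two different twists, and we show that this contradicts global reciprocity.

The classes are not new. They are the Soul\'e twists of Siegel units which underlie Kato's Euler system \cite{Ka}, and their residues at the cusps were computed by Kings \cite{Ki}, following Beilinson. Removing ramification by making a parameter a $p$-th power is a classical device for class groups of quadratic fields; see \cite{Ya}. The sum of local symbols in the last step is modelled on the pairing of Cassels, Tate and Flach \cite{Fl}. McCallum \cite{McC} used a local formula for that pairing in a similar way for Fermat curves.

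\section{Technical Results}

\subsection{Basic Definitions}

\subsubsection{Notation}
Throughout, $p$ is an odd prime and $\ell$ is any prime, possibly equal to $p$. We write $G_F$ for the absolute Galois group of a field $F$, and $\inv_\ell$ for the invariant map of local class field theory. Let $\varepsilon$ be the $p$-adic cyclotomic character and $\omega$ the Teichm\"uller character. Put
$$h=\frac{p-1}{2},\qquad \kappa=(\varepsilon\omega^{-1})^{-h}:G_\QQ\lra1+p\ZZ_p,$$
and define a homomorphism $\psi:G_\QQ\to\FF_p$ by $\kappa\equiv1+p\psi\pmod{p^2}$. It is ramified exactly at $p$. For $\ell\neq p$ we have $\psi(\Fr_\ell)=(1-\ell^{p-1})/2p$.

For $\alpha\in\QQ_\ell^\times$, with Kummer class $(\alpha)\in H^1(\QQ_\ell,\mu_p)$, put
$$(\alpha,\psi)_\ell=\inv_\ell\big((\alpha)\cup\psi\big)\in\tfrac1p\ZZ/\ZZ .$$
For $\ell\ne p$ this is $\ord_\ell(\alpha)\psi(\Fr_\ell)/p$, up to a sign independent of $\ell$.

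\subsubsection{Selmer groups}
Let $T$ be a free $\ZZ_p$-module of finite rank with a continuous action of $G_\QQ$. We assume that $T$ is unramified outside a finite set of primes $\Sigma\ni p$, and that it carries a perfect alternating equivariant pairing $\langle\,,\,\rangle:T\times T\to\ZZ_p(1)$. Put $V=T\otimes\QQ_p$, $A=V/T$ and $W=T/pT$.

Let $\Hf(\QQ_\ell,V)$ be the subspace defined in \cite[\S3]{BK}; for $\ell\ne p$ it consists of the unramified classes. Let $\Hf(\QQ_\ell,T)$ be its inverse image, $\Hf(\QQ_\ell,A)$ its image, and $\Hf(\QQ_\ell,W)$ the image of $\Hf(\QQ_\ell,T)$. We use only two properties of these groups. First, $\Hf(\QQ_\ell,T)$ contains all torsion classes. Second, for $\ell\notin\Sigma$ the groups $\Hf(\QQ_\ell,T)$ and $\Hf(\QQ_\ell,W)$ consist exactly of the unramified classes.

The Selmer group $\Hf(\QQ,-)$ is the group of global classes which satisfy all these local conditions, and
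$$\Sha(T)=\mathrm{coker}\big(\Hf(\QQ,V)\lra\Hf(\QQ,A)\big).$$
The isomorphism $W\cong p^{-1}T/T\subset A$ induces a map $\Hf(\QQ,W)\to\Sha(T)$.

\begin{lemma}\label{kernel}
A class in the kernel of $\Hf(\QQ,W)\to\Sha(T)$ is the reduction of a class in $\Hf(\QQ,T)$.
\end{lemma}

\begin{proof}
Suppose $x\in\Hf(\QQ,W)$ and $x'\in\Hf(\QQ,V)$ have the same image in $H^1(\QQ,A)$. Then $px'$ dies in $H^1(\QQ,A)$, so it comes from some $\tilde x\in\Hf(\QQ,T)$. The difference between $x$ and the reduction of $\tilde x$ dies in $H^1(\QQ,A)$, so it lies in the image of the connecting map $H^0(\QQ,A)\to H^1(\QQ,W)$. That map factors through the torsion subgroup of $H^1(\QQ,T)$, which is contained in $\Hf(\QQ,T)$.
\end{proof}

\subsection{Hypotheses}\label{hypo}
Let $S=T\otimes\kappa^{-1}$. We regard $S$ and $T$ as one $\ZZ_p$-module with two Galois actions; they agree on $W=S/pS=T/pT$. Suppose that for each $\ell\in\Sigma$ we are given a saturated $G_{\QQ_\ell}$-stable submodule $L_\ell\subset T$ of rank one. Since the pairing is alternating, $L_\ell\subset L_\ell^\perp$. We write $\bar L_\ell$ and $\bar L_\ell^\perp$ for their images in $W$.

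We call a class $X\in H^1(\QQ,S/p^2S)$ \emph{admissible} if it satisfies the following.

\begin{description}
\item[H1] $X$ is unramified outside $\Sigma$.
\item[H2] For each $\ell\in\Sigma$ there are a cocycle $X_\ell$ representing the restriction of $X$ to $G_{\QQ_\ell}$, and a cocycle $\xi_\ell:G_{\QQ_\ell}\to L_\ell\subset T$ whose class is torsion, such that $X_\ell\equiv\xi_\ell\pmod p$.
\end{description}

The cocycles in \textbf{H2} are regarded as part of the data. Integral linear combinations of admissible classes are admissible. The reduction $x\in H^1(\QQ,W)$ of an admissible class lies in $\Hf(\QQ,W)$.

Let $x_\ell\in Z^1(\QQ_\ell,\bar L_\ell)$ be the common reduction of $X_\ell$ and $\xi_\ell$. Modulo $L_\ell^\perp$ the cocycle $X_\ell$ is divisible by $p$, so we may write
$$X_\ell\equiv p\cdot\partial X_\ell\pmod{L_\ell^\perp},\qquad\partial X_\ell\in Z^1(\QQ_\ell,W/\bar L_\ell^\perp).$$

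\begin{define}
For admissible classes $X$ and $Y$ put
$$\Phi(X,Y)=\sum_{\ell\in\Sigma}\inv_\ell\big(\partial X_\ell\cup y_\ell-\partial Y_\ell\cup x_\ell\big)\in\tfrac1p\ZZ/\ZZ,$$
where the cup products are formed with the pairing $W/\bar L_\ell^\perp\times\bar L_\ell\to\mu_p$.
\end{define}

The form $\Phi$ is bilinear and alternating.

\subsection{A reciprocity law}

\begin{prop}\label{recip}
Let $X$ and $Y$ be admissible. If the reduction $x$ of $X$ lifts to $\Hf(\QQ,T)$, then $\Phi(X,Y)=0$.
\end{prop}

\begin{proof}
In this proof $gm$ denotes the action of $g\in G_\QQ$ on $m\in T$. Represent $X$ and a lift $\tilde x\in\Hf(\QQ,T)$ by cocycles with the same reduction modulo $p$. Modulo $p^2$ they satisfy
$$X(gg')=X(g)+(1-p\psi(g))\,gX(g'),\qquad \tilde x(gg')=\tilde x(g)+g\tilde x(g').$$
Put $Z=2\tilde x-X$. As $Z\equiv X\pmod p$, we get
$$Z(gg')=Z(g)+(1+p\psi(g))\,gZ(g').$$
So $Z$ is a cocycle with values in $(T\otimes\kappa)/p^2$. This module pairs with $S/p^2S$ into $\mu_{p^2}$, and global reciprocity gives
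\begin{equation}\label{sum}
\sum_\ell\inv_\ell(Z\cup Y)=0 .
\end{equation}
For $\ell\notin\Sigma$ the cocycles $\tilde x$ and $X$ vanish on inertia. Thus $Z$ and $Y$ are both unramified, and the term at $\ell$ is zero.

Let $\ell\in\Sigma$. The cocycle $X_\ell$ is obtained from the restriction of $X$ by subtracting the coboundary of some $m\in S$. Subtract from the restriction of $\tilde x$ the coboundary of the same element $m$, now formed in $T$, and call the result $\tilde x_\ell$. Then $\tilde x_\ell\equiv X_\ell\pmod p$, and $Z_\ell=2\tilde x_\ell-X_\ell$ differs from the restriction of $Z$ by the coboundary of $m$ formed in $T\otimes\kappa$.

Let $\xi_\ell$ and $\eta_\ell$ be the cocycles attached to $X$ and $Y$ by \textbf{H2}. Modulo $p^2$ write
$$X_\ell=\xi_\ell+pa,\qquad Y_\ell=\eta_\ell+pb,\qquad\tilde x_\ell=\xi_\ell+pd,$$
with cochains $a,b,d$ valued in $W$. The images of $a$ and $b$ in $W/\bar L_\ell^\perp$ are $\partial X_\ell$ and $\partial Y_\ell$. Both $\xi_\ell$ and $\eta_\ell$ take values in the isotropic line $L_\ell$, so we have equalities of $2$-cocycles modulo $p^2$:
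$$Z_\ell\cup Y_\ell=p\,\big(2\,d\cup y_\ell-\partial X_\ell\cup y_\ell+x_\ell\cup\partial Y_\ell\big),\qquad \tilde x_\ell\cup\eta_\ell=p\,(d\cup y_\ell).$$
The class of $\eta_\ell$ is torsion and $H^2(\QQ_\ell,\ZZ_p(1))=\ZZ_p$ is torsion-free, so $\tilde x_\ell\cup\eta_\ell$ is a coboundary. Since $\langle\,,\,\rangle$ is alternating, $x_\ell\cup\partial Y_\ell$ is cohomologous to $\partial Y_\ell\cup x_\ell$. Hence \eqref{sum} reads $-\Phi(X,Y)=0$.
\end{proof}

\begin{cor}\label{criterion}
If $X_1$ and $X_2$ are admissible and $\Phi(X_1,X_2)\neq0$, then their reductions generate a subgroup of $\Sha(T)$ isomorphic to $(\ZZ/p\ZZ)^2$.
\end{cor}

\begin{proof}
Suppose the reduction of $X=n_1X_1+n_2X_2$ dies in $\Sha(T)$. By Lemma~\ref{kernel} and Proposition~\ref{recip}, $\Phi(X,X_1)=\Phi(X,X_2)=0$. Hence $p$ divides $n_1$ and $n_2$.
\end{proof}

\subsection{Classes attached to a point of order five}
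From now on $p\neq5$, and
$$k=p-2,\qquad n=p^2 .$$
Fix an odd integer $c>1$ with $c\equiv1\pmod5$ and $c\not\equiv0,1\pmod p$. Put $\gamma=c(c-1)$, which is prime to $p$.

Let $E$ be an elliptic curve over a field $F$ of characteristic zero, and put $S=\Sym^kT_p(E)(1)$. Let $\theta\in F(E)$ have divisor $c^2(0)-E[c]$. Up to a constant, $\theta$ is the inverse of the $c$-th division polynomial. It is an even function because $c$ is odd.

Let $Q\in E(F)$ have order five. For $P\in E[n]$ we have $c(Q+P)=Q+cP\neq0$, so $\theta(Q+P)$ is finite and nonzero. Choose an $n$-th root $\rho(P)$ of it.

\begin{define}
Let $X_Q\in H^1(F,S/p^2S)$ be the class of the cocycle
$$g\longmapsto\sum_{P\in E[n]}P^k\otimes\frac{g\rho(g^{-1}P)}{\rho(P)}\ \in\ \Sym^kE[n]\otimes\mu_n .$$
\end{define}

The same formula attaches a class to any Galois-equivariant function $E[n]\to\overline F{}^\times$ in place of $P\mapsto\theta(Q+P)$. The class does not depend on the choice of roots, it is additive in the function, and it vanishes if the function has an equivariant $n$-th root. Since $k$ is odd, replacing $P$ by $-P$ in the function changes the sign of the class. It follows that constant functions have class zero, so that $X_Q$ does not depend on the scaling of $\theta$. It also follows that $X_{-Q}=-X_Q$.

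\begin{lemma}\label{good}
If $F=\QQ_\ell$ with $\ell\nmid5p$ and $E$ has good reduction, then $X_Q$ is unramified.
\end{lemma}

\begin{proof}
Let $1/\theta$ be the division polynomial of a minimal model. It reduces to the division polynomial of the special fibre, whose divisor is $[c]^*(0)-c^2(0)$ \cite[Exercise 3.7]{Si1}. The reduction of $Q+cP$ has order divisible by five, so $\theta(Q+P)$ is a unit. It lies in an unramified extension of $\QQ_\ell$, and therefore so does $\rho(P)$.
\end{proof}

\subsection{Calculations on the Tate curve}\label{tate}
Let $F$ be a finite extension of $\QQ_\ell$ and let $E=\mathbb G_m/q^\ZZ$ be a Tate curve over $F$; see \cite[Chapter V]{Si2}. There is an exact sequence
$$0\lra\ZZ_p(1)\lra T_p(E)\stackrel{j}{\lra}\ZZ_p\lra0 .$$
Let $L=\ZZ_p(k+1)\subset S$ be the resulting line. Its orthogonal complement for the pairing induced by the Weil pairing is the kernel of the map $S\to\ZZ_p(1)$ induced by $j^k$. We identify $S/L^\perp$ with $\ZZ_p(1)$ in this way. The line $\bar L=\mu_p^{\otimes(p-1)}$ has a canonical invariant generator $e=\zeta_p^{\otimes(p-1)}$, which does not depend on the choice of the primitive $p$-th root of unity $\zeta_p$.

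Put $\Theta(z)=\prod_{i\ge0}(1-q^iz)\prod_{i\geq1}(1-q^i/z)$, so that $\Theta(qz)=-z^{-1}\Theta(z)$. The function
$$\theta(z)=z^{-c(c-1)/2}\,\Theta(z)^{c^2}/\Theta(z^c)$$
is $q$-periodic and has the required divisor. Let $B(\alpha)=\alpha-\lfloor\alpha\rfloor-\frac12$.

Suppose that $\alpha=\ord(z)/\ord(q)$ satisfies $0<\alpha<1$ and $c\alpha\notin\ZZ$, and put $\nu=\lfloor c\alpha\rfloor$. The functional equation of $\Theta$ gives
\begin{equation}\label{expansion}
\theta(z)=(-1)^\nu\,z^{f(\alpha)}\,q^{-\nu(\nu+1)/2}\,U(z),
\end{equation}
where $U(z)=\Theta(z)^{c^2}/\Theta(z^cq^{-\nu})$ is a principal unit and
\begin{equation}\label{f}
f(\alpha)=c\nu-\frac{c(c-1)}2=c\,\big(cB(\alpha)-B(c\alpha)\big).
\end{equation}

We first treat the case where $Q$ lies on the identity component.

\begin{lemma}\label{identity}
Suppose that $\ell\nmid5p$ and that $Q$ is the image of a fifth root of unity $\zeta_5\in F$. Then $X_Q$ is the image of an unramified class in $H^1(F,L/p^2L)$.
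\end{lemma}

\begin{proof}
The class $2X_Q=X_Q-X_{-Q}$ is attached to the function $P\mapsto\theta(Q+P)/\theta(-Q+P)$. For $P\notin\mu_n$, formula \eqref{expansion} applies and shows that its value is a fifth root of unity times a principal unit. Such elements form a uniquely $n$-divisible group. So the $n$-th roots can be chosen equivariantly on this set, and these $P$ contribute nothing to the cocycle.

For $P\in\mu_n$ the value is a unit of the unramified extension $F(\mu_n)$, because $1-\zeta_5^{\pm1}\zeta$ is a unit for every $\zeta\in\mu_n$. These terms vanish on inertia and take values in $L/p^2L$.
\end{proof}

For $a$ prime to five put $b(a)=B(a/5)$. Thus $b$ is odd and
\begin{equation}\label{b}
b(1)=-\tfrac3{10},\qquad b(2)=-\tfrac1{10}.
\end{equation}
Define elements of $\FF_p$ by
$$s(a)=-2\gamma\,b(p^2a),\qquad r(a)=5\gamma\,\big(b(p^2a)-b(pa)\big).$$
The next proposition is where the Tamagawa number $\ord_\ell(q)$ has to be divisible by $p$.

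\begin{prop}\label{local}
Let $F=\QQ_\ell$. Suppose that $q=\lambda^{5p}$ with $\lambda\in F$, and that $Q$ is the image of $\lambda^{pa}$ with $5\nmid a$. If $\ell=p$, assume that $\ord_p(\lambda)\geq3p$. Then:
\begin{itemize}
\item[(i)] the image of $X_Q$ in $H^1(F,S/(L^\perp+p^2S))=F^\times/F^{\times p^2}$ is $\lambda^{p\,r(a)}$;
\item[(ii)] the reduction of $X_Q$ modulo $p$ is the class of the cocycle $s(a)\,\psi\,e$.
\end{itemize}
\end{prop}

\begin{proof}
Choose $\pi$ with $\pi^p=\lambda$ and a primitive $n$-th root of unity $\zeta$. Then $q=\pi^{5n}$, and the images $e_1,e_2$ of $\zeta,\pi^5$ form a basis of $E[n]$. For $P=ie_1+je_2$ with $0\le i,j<n$, the point $Q+P$ is represented by
$$z=\zeta^i\pi^{m_j},\qquad m_j\equiv an+5j\pmod{5n},\qquad0<m_j<5n .$$
The map $P\mapsto z$ is equivariant, and the Galois action preserves $j$. Put $\alpha_j=m_j/5n$ and $f_j=f(\alpha_j)$. As $5\nmid cm_j$, formula \eqref{expansion} applies.

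The function $P\mapsto(-1)^\nu U(z)$ has an equivariant $n$-th root. For $\ell\neq p$ this holds because principal units are uniquely $n$-divisible. For $\ell=p$ we have $\ord_p(\pi)\geq3$, so $U(z)\equiv1\pmod{p^3}$ and we may use $\exp(n^{-1}\log U(z))$. Hence $X_Q$ is the class attached to the function
$$\varphi(ie_1+je_2)=\zeta^{if_j}\pi^{d_j},\qquad\text{where }\ d_j\equiv m_jf_j\equiv5jf_j\pmod p .$$

We need two sums. Modulo $\ZZ$ we have $\alpha_j=a/5+j/n$ and $c\alpha_j=a/5+cj/n$. By \eqref{f} and the distribution relation $\sum_{j\bmod N}B(\alpha+j/N)=B(N\alpha)$,
\begin{equation}\label{sums}
\sum_jf_j=\gamma\,b(p^2a),\qquad\sum_{p\mid j}f_j=\gamma\,b(pa).
\end{equation}

(i) The quotient map sends $P^k$ to $j^k$. Since $j$ is Galois-invariant, the image of $X_Q$ is the Kummer class of
$$\prod_{i,j}\varphi(ie_1+je_2)^{j^k}=\lambda^{pR},\qquad R=\sum_jj^kd_j .$$
Here we used $\prod_i\zeta^i=1$ and $\pi^n=\lambda^p$. As $k+1=p-1$, we have $R\equiv5\sum_{p\nmid j}f_j\pmod p$. This equals $r(a)$ by \eqref{sums}.

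(ii) It suffices to check this over $F'=F(\mu_p)$, whose degree is prime to $p$. Since $q$ is a $p$-th power, $G_{F'}$ acts trivially on $E[n]/pE[n]$. So over $F'$ the reduction $x$ of $X_Q$ is
$$x=\sum_{\bar P\in E[n]/pE[n]}\bar P^k\otimes\Big(\prod_{P\mapsto\bar P}\varphi(P)\Big),$$
the parentheses denoting a Kummer class in $H^1(F',\mu_p)$. Put $\zeta_p=\zeta^p$. For fixed $j$, the product of $\varphi$ over the $p$ values of $i$ above $\bar\imath\in\FF_p$ is $\zeta_p^{\bar\imath f_j}\lambda^{d_j}$. Therefore
$$x=\sum_j\sum_{\bar\imath\in\FF_p}(\bar\imath e_1+je_2)^k\otimes\big(\bar\imath f_j\,(\zeta_p)+d_j\,(\lambda)\big).$$
The sum $\sum_{\bar\imath}\bar\imath^{\,m}$ is $0$ for $0\leq m\leq p-2$ and is $-1$ for $m=p-1$. So all the terms involving $(\lambda)$ vanish, and
$$x=-\Big(\sum_jf_j\Big)\,e_1^k\otimes(\zeta_p).$$
The class $(\zeta_p)$ is the homomorphism $g\mapsto\zeta_p^{(\varepsilon(g)-1)/p}$. On $G_{F'}$ we have $\kappa=\varepsilon^{-h}$, so $(\varepsilon-1)/p\equiv2\psi\pmod p$. Thus $e_1^k\otimes(\zeta_p)=2\psi e$, and \eqref{sums} gives $x=s(a)\psi e$.
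\end{proof}

\section{Applications}

Let $u,v$ be coprime positive integers satisfying \eqref{uv}. Put
$$w=u/v,\qquad t=w^p,\qquad E=E_t,\qquad Q=(0,0).$$
The point $Q$ has order five, and $(E_t,2Q)\cong(E_{-1/t},(0,0))$. The invariants of the given equation are
$$\Delta=t^5(t^2-11t-1),\qquad c_4=t^4-12t^3+14t^2+12t+1 .$$
Let $D=u^{2p}-11u^pv^p-v^{2p}$, and let $\Sigma$ be the set of primes dividing $uvD$. It contains $5$, $p$ and all primes of bad reduction.

Let $S=\Sym^kT_p(E)(1)$ and $T=T_k(E^*)$. We have $T_p(E^*)=T_p(E)\otimes\omega^h$ and $(1-k)/2=1-h$. Since $k$ is odd,
$$T=\Sym^kT_p(E)\otimes\varepsilon^{1-h}\omega^h=S\otimes\kappa,$$
as in \S\ref{hypo}. Since $k!$ is prime to $p$, the rule $\langle P^k,P'^k\rangle=\langle P,P'\rangle^k$ turns the Weil pairing into a perfect alternating pairing $T\times T\to\ZZ_p(1)$.

\begin{lemma}\label{reduction}
\begin{itemize}
\item[(i)] If $\ell\mid D$, then $\ell\nmid5p$, the curve $E$ has multiplicative reduction at $\ell$, and $Q$ lies on the identity component.
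\item[(ii)] If $\ell\mid uv$, then $(E,Q)$ satisfies the hypotheses of Proposition~\ref{local} over $\QQ_\ell$, for some $\lambda_\ell$ and $a_\ell$. Moreover
$$(\lambda_\ell,\psi)_\ell=(w,\psi)_\ell\ \text{ if }\ell\mid u,\qquad(\lambda_\ell,\psi)_\ell=-(w,\psi)_\ell\ \text{ if }\ell\mid v .$$
\end{itemize}
\end{lemma}

\begin{proof}
(i) The integer $D$ is prime to $uv$, so $\ell\nmid5p$ and $t$ is a unit at $\ell$. Modulo $t^2-11t-1$ one has $c_4\equiv5t^2$, so the reduction is multiplicative. The coefficient of $y$ in the equation is a unit, so $(0,0)$ reduces to a smooth point.

(ii) Let $\ell\mid u$. The reduction $y^2+xy=x^3$ has a split node at $(0,0)$, so $E$ is a Tate curve. From $1/j(E)=\Delta/c_4^3$ we see that
\begin{equation}\label{q}
q\in-t^5(1+t\ZZ_\ell).
\end{equation}
Every element of $-(1+t\ZZ_\ell)$ is a $p^2$-th power in $\QQ_\ell$, also when $\ell=p$. In particular $q$ is a $p$-th power.

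The point $Q$ is not on the identity component, so it is the image of some $z\in\QQ_\ell^\times$ with $z^5=q^a$ and $5\nmid a$. Choose integers with $aa'+5a''=1$ and put $z_0=z^{a'}q^{a''}$. Then $z_0^5=q$ and $z_0^a=z$. As $p\neq5$, the element $z_0$ is also a $p$-th power, say $z_0=\lambda_\ell^p$. We have $\ord_\ell(\lambda_\ell)=\ord_\ell(w)$, which is at least $3p$ when $\ell=p$. This verifies the hypotheses, and gives the formula for the symbol when $\ell\neq p$.

For $\ell=p$, \eqref{q} shows that $(\lambda_p/w)^{5p}$ is a $p^2$-th power. As $\QQ_p$ contains no primitive $p$-th root of unity, $\lambda_p/w$ is a $p$-th power, and the formula holds again.

For $\ell\mid v$ apply the same argument to $E_{-1/t}$.
\end{proof}

So $E$ has multiplicative reduction at every $\ell\in\Sigma$. We take for $L_\ell\subset T$ the line $L$ of \S\ref{tate}, formed over the unramified quadratic extension if the reduction is not split. As a submodule of $T$ it carries the character $\varepsilon^{p-1}\kappa=\kappa^{-1}$, times the unramified quadratic character in the non-split case. Put
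$$X_1=X_Q,\qquad X_2=X_{2Q},$$
and let $x_1,x_2$ be their reductions modulo $p$.

\begin{prop}\label{admissible}
The classes $X_1$ and $X_2$ are admissible. For $i=1,2$ the local cocycles can be chosen as follows.
\begin{itemize}
\item[(i)] If $\ell\mid D$, then $\partial X_{i,\ell}=0$.
\item[(ii)] If $\ell\mid uv$, then $x_{i,\ell}=s(ia_\ell)\psi e$, and $\partial X_{i,\ell}$ represents the Kummer class of $\lambda_\ell^{r(ia_\ell)}$ times an element of $\mu_p(\QQ_\ell)$.
\end{itemize}
\end{prop}

\begin{proof}
Hypothesis \textbf{H1} is Lemma~\ref{good}.

Let $\ell\mid D$. Apply Lemma~\ref{identity} over the unramified quadratic extension and take the corestriction. This shows that $X_i$ is represented by an unramified cocycle with values in $L_\ell/p^2L_\ell$, and for this cocycle $\partial X_{i,\ell}=0$. Its reduction modulo $p$ lifts to an unramified cocycle $\xi_\ell$ with values in $L_\ell\subset T$: one lifts the value at $\Fr_\ell$. The class of $\xi_\ell$ is torsion, because $\Fr_\ell$ acts on $L_\ell$ by $\pm\kappa(\Fr_\ell)^{-1}\neq1$.

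Let $\ell\mid uv$, and let $\tilde e\in L_\ell$ lift $e$. The cocycle
$$g\longmapsto\frac{1-\kappa(g)^{-1}}{p}\,\tilde e$$
becomes a coboundary when multiplied by $p$, and it reduces to $\psi e$. Let $\xi_\ell$ be its multiple by an integer lifting $s(ia_\ell)$. By Proposition~\ref{local}(ii), the class $X_i$ has a local representative congruent to $\xi_\ell$ modulo $p$. This proves \textbf{H2}.

Finally, suppose $\partial X_{i,\ell}$ represents the Kummer class of $\alpha\in\QQ_\ell^\times$. The inclusion $\mu_p\subset\mu_{p^2}$ induces $\alpha\mapsto\alpha^p$ on Kummer classes. By Proposition~\ref{local}(i), $\alpha^p$ equals $\lambda_\ell^{p\,r(ia_\ell)}$ modulo $p^2$-th powers. This gives the last assertion.
\end{proof}

\begin{thm}\label{main}
If $p\equiv\pm2\pmod5$, then $x_1$ and $x_2$ generate a subgroup of $\Sha(T)$ isomorphic to $(\ZZ/p\ZZ)^2$.
\end{thm}

\begin{proof}
We compute $\Phi(X_1,X_2)$. The primes dividing $D$ contribute nothing.

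Let $\ell\mid uv$. On a Tate curve the Weil pairing of $P\in E[p]$ with $\zeta_p$ is $\zeta_p^{\pm j(P)}$, with a universal sign. So under the identification $W/\bar L_\ell^\perp=\mu_p$, pairing with $e$ is multiplication by a constant $C\in\FF_p^\times$ which does not depend on $\ell$. Also $(\zeta,\psi)_\ell=0$ for $\zeta\in\mu_p(\QQ_\ell)$: if $\ell\neq p$ then $\zeta$ is a unit, and if $\ell=p$ then $\zeta=1$. By Proposition~\ref{admissible}, the term at $\ell$ is therefore
$$C\,\delta(a_\ell)\,(\lambda_\ell,\psi)_\ell,\qquad\text{where }\ \delta(a)=r(a)s(2a)-r(2a)s(a).$$

The functions $r$ and $s$ on $(\ZZ/5\ZZ)^\times$ are odd, and $4\equiv-1\pmod5$. Hence $\delta(2a)=\delta(a)$, and $\delta$ is constant. Evaluating it at $a\equiv p^{-1}\pmod5$ and using \eqref{b}, we find
\begin{equation}\label{delta}
\delta=10\gamma^2\big(b(1)b(2p)-b(2)b(p)\big)=
\begin{cases}
-\gamma^2&\text{if }p\equiv2\pmod5,\\
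\phantom{-}\gamma^2&\text{if }p\equiv-2\pmod5,\\
\phantom{-}0&\text{if }p\equiv\pm1\pmod5.
\end{cases}
\end{equation}

The symbol $(w,\psi)_\ell$ vanishes for $\ell\nmid uv$, so global reciprocity gives $\sum_{\ell\mid u}(w,\psi)_\ell=-\sum_{\ell\mid v}(w,\psi)_\ell$. By Lemma~\ref{reduction}(ii),
$$\Phi(X_1,X_2)=-2C\delta\sum_{\ell\mid v}(w,\psi)_\ell=\pm\frac{2C\delta}{p}\sum_{\ell\mid v}\ord_\ell(v)\,\psi(\Fr_\ell).$$
The last sum equals $(1-v^{p-1})/2p$ in $\FF_p$, which is nonzero by \eqref{uv}. Since $\delta\neq0$, Corollary~\ref{criterion} applies.
\end{proof}

This proves Theorem A. The next corollary is Theorem B.

\begin{cor}\label{surjective}
Let $p\equiv\pm2\pmod5$, $v=5p+1$ and $u=5p^{3p}(1+vm)$. For infinitely many integers $m\geq0$ the curve $E_t^*$ has surjective mod $p$ representation. These curves have infinitely many $j$-invariants, and all of them satisfy $\Sha(T_{p-2}(E_t^*))\supset(\ZZ/p\ZZ)^2$.
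\end{cor}

\begin{proof}
The integers $u,v$ are coprime and satisfy \eqref{uv}, so the last assertion is Theorem~\ref{main}.

Regard $t$ and $w$ as variables. The Galois image on $E_t[p]$ over $\overline\QQ(t)$ is $\mathrm{SL}_2(\FF_p)$, because $\Gamma_1(5)$ maps onto this group. The image over the cyclic extension $\overline\QQ(w)$ is a normal subgroup. It contains a transvection, coming from a fibre of type $\mathrm I_1$ above a root of $t^2-11t-1$, so it is again $\mathrm{SL}_2(\FF_p)$. Twisting by a constant does not change this geometric image. Hence the image on $E_t^*[p]$ over $\QQ(w)=\QQ(m)$ is $\mathrm{GL}_2(\FF_p)$. Hilbert's irreducibility theorem gives infinitely many $m\geq0$ with the same image. Finally, the $j$-invariant is a nonconstant rational function of $m$.
\end{proof}

For these curves $T/pT$ is irreducible. So $T$ is the only stable lattice in $V$ up to scaling, and $\Sha(T)$ depends only on $V$.

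We finish with Theorem C, in which $p\neq5$ is any odd prime.

\begin{thm}\label{selmer}
The classes $x_1,x_2\in\Hf(\QQ,T/pT)$ are linearly independent.
\end{thm}

\begin{proof}
They are Selmer classes by Proposition~\ref{admissible}. By \eqref{uv} there is a prime $\ell\mid v$ with $\psi(\Fr_\ell)\neq0$. Over both $\QQ_p$ and $\QQ_\ell$ the module $E[p]$ is $\mu_p\oplus\ZZ/p\ZZ$, so $\bar L$ is a direct summand of $W$. Hence $\psi e$ defines a nonzero class at both primes.

On a minimal Weierstrass model with reduction $\mathrm I_N$, a point $(x,y)$ which reduces to the node lies on the component $\pm\min\{\ord(2y+a_1x+a_3),N/2\}$ \cite[Lemma 5.1]{Si3}; here $a_1,a_3$ are the Weierstrass coefficients. For $Q$ at $p$ this is $\pm\ord_p(t)=\pm N/5$, so $a_p\equiv\pm1\pmod5$. The same calculation on $E_{-1/t}$ gives $2a_\ell\equiv\pm1$, that is, $a_\ell\equiv\pm2\pmod5$. Up to the signs of its rows, the matrix of localizations of $x_1,x_2$ at $p$ and $\ell$ is thus
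$$\begin{pmatrix}s(1)&s(2)\\ s(2)&-s(1)\end{pmatrix}.$$
Its determinant is $-4\gamma^2(b(1)^2+b(2)^2)=-2\gamma^2/5\neq0$.
\end{proof}

\section{Concluding Remarks}\label{concluding}

\subsection{The Tamagawa factors of the symmetric power}
The Tamagawa numbers we have used are those of $E_t$, and they need not be inherited by $T$. Let $\ell\neq p$ divide $uv$, with inertia group $I_\ell$. The $p$-part of the Tamagawa factor of $T$ at $\ell$ is the number of Frobenius invariants in $H^1(I_\ell,T)_{\mathrm{tors}}$. Frobenius acts on the composition factors of this module by $\ell,\ell^2,\dots,\ell^{p-2}$. So the factor is prime to $p$ whenever $\ell$ is a primitive root modulo $p$.

\subsection{The primes $p\equiv\pm1\pmod5$}
For these primes \eqref{delta} shows that $\Phi(X_1,X_2)=0$, and our argument does not decide whether $x_1$ and $x_2$ survive in $\Sha(T)$. The vanishing occurs because the diamond operator at $p$ acts trivially on $X_1(5)$. Other modular curves of genus zero may reach further primes.

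\medskip
\noindent\textbf{Question 1.} For every odd prime $p$, is there an elliptic curve $E$ over $\QQ$ with $\Sha(T_{p-2}(E))\neq0$?

\subsection{Smaller symmetric powers}
Siegel units give classes in $\Sym^kT_p(E)(1)$, while the central twist is $(1-k)/2$. Modulo $p$ the two twists differ by a character of order at most two only if $p-1$ divides $k+1$. This is why $k=p-2$ appears. For a fixed $k$ the method therefore reaches only finitely many primes, and it leaves the following question open for every $k$, including $k=1$.

\medskip
\noindent\textbf{Question 2.} Fix an odd $k$. Are there infinitely many primes $p$ such that $\Sha(T_k(E))\neq0$ for some elliptic curve $E$ over $\QQ$?

\begin{thebibliography}{BCGS}

\bibitem[BK]{BK} S. Bloch and K. Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift, Vol.~I, Birkh\"auser, 1990.

\bibitem[B\"o]{Bo} R. B\"olling, \emph{Die Ordnung der Schafarewitsch-Tate-Gruppe kann beliebig gro\ss\ werden}, Math. Nachr. 67 (1975).

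\bibitem[BST]{BST} J. Buhler, C. Schoen and J. Top, \emph{Cycles, $L$-functions and triple products of elliptic curves}, J. Reine Angew. Math. 492 (1997).

\bibitem[BCGS]{BCGS} A. Burungale, F. Castella, G. Grossi and C. Skinner, \emph{Non-vanishing of Kolyvagin systems and Iwasawa theory}, arXiv:2312.09301.

\bibitem[B\"u]{Bu} K. B\"uy\"ukboduk, \emph{Tamagawa defect of Euler systems}, J. Number Theory 129 (2009).

\bibitem[Ca]{Ca} J. W. S. Cassels, \emph{Arithmetic on curves of genus 1, VI. The Tate--\v Safarevi\v c group can be arbitrarily large}, J. Reine Angew. Math. 214/215 (1964).

\bibitem[CS]{CS} F. Castella and T. Sano, \emph{On refined nonvanishing conjectures by Kurihara and Kolyvagin}, arXiv:2601.14504.

\bibitem[ClSh]{ClSh} P. L. Clark and S. Sharif, \emph{Period, index and potential Sha}, Algebra Number Theory 4 (2010).

\bibitem[DSW]{DSW} N. Dummigan, W. Stein and M. Watkins, \emph{Constructing elements in Shafarevich--Tate groups of modular motives}, in Number Theory and Algebraic Geometry, London Math. Soc. Lecture Note Ser. 303, 2003.

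\bibitem[DW]{DW} N. Dummigan and M. Watkins, \emph{Critical values of symmetric power $L$-functions}, Pure Appl. Math. Q. 5 (2009).

\bibitem[FF]{FF} \emph{Arbitrary finite subgroups of Tate--Shafarevich groups over function fields}, preprint, arXiv:2612.19829.

\bibitem[Fi]{Fi} T. Fisher, \emph{Some examples of 5 and 7 descent for elliptic curves over $\QQ$}, J. Eur. Math. Soc. 3 (2001).

\bibitem[Fl]{Fl} M. Flach, \emph{A generalisation of the Cassels--Tate pairing}, J. Reine Angew. Math. 412 (1990).

\bibitem[FS]{FS} E. V. Flynn and A. Shnidman, \emph{Arbitrarily large $p$-torsion in Tate--Shafarevich groups}, arXiv:2209.08088.

\bibitem[Ka]{Ka} K. Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque 295 (2004).

\bibitem[Ki]{Ki} G. Kings, \emph{Eisenstein classes, elliptic Soul\'e elements and the $\ell$-adic elliptic polylogarithm}, in The Bloch--Kato Conjecture for the Riemann Zeta Function, London Math. Soc. Lecture Note Ser. 418, 2015.

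\bibitem[Ma]{Ma} K. Matsuno, \emph{Construction of elliptic curves with large Iwasawa $\lambda$-invariants and large Tate--Shafarevich groups}, Manuscripta Math. 122 (2007).

\bibitem[McC]{McC} W. G. McCallum, \emph{On the Shafarevich--Tate group of the Jacobian of a quotient of the Fermat curve}, Invent. Math. 93 (1988).

\bibitem[OAI]{OAI} OpenAI, \emph{Exact Birch--Swinnerton-Dyer formula from low Selmer corank}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem[Rig]{Rig} \emph{Rigidity of Euler systems}, preprint, arXiv:2612.45767.

\bibitem[Si1]{Si1} J. H. Silverman, \emph{The Arithmetic of Elliptic Curves}, 2nd ed., Graduate Texts in Math. 106, Springer, 2009.

\bibitem[Si2]{Si2} J. H. Silverman, \emph{Advanced Topics in the Arithmetic of Elliptic Curves}, Graduate Texts in Math. 151, Springer, 1994.

\bibitem[Si3]{Si3} J. H. Silverman, \emph{Computing heights on elliptic curves}, Math. Comp. 51 (1988).

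\bibitem[Ya]{Ya} Y. Yamamoto, \emph{On unramified Galois extensions of quadratic number fields}, Osaka J. Math. 7 (1970).

\end{thebibliography}

\end{document}
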